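\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\GG}{\mathbb G}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
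\newcommand{\fZ}{\mathfrak Z}
\newcommand{\sR}{\mathsf R}
\newcommand{\uk}{\underline{\kappa}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rH}{\mathrm H}

\begin{document}

\title{Hecke eigenforms on arithmetic jet spaces\\ of Siegel varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

We fix an odd prime $p$, an integer $N\ge 3$ prime to $p$, and a complete
algebraically closed extension $C$ of $W[1/p]$, where $W:=W(\overline{\F}_p)$.

Let us begin with the elliptic case. Buium's $\delta$-modular forms \cite{B1,B2}
are defined like modular forms, except that they may depend $p$-adically
analytically on the first $r$ iterated Fermat quotients of the moduli. In other
words they are sections over the $r$-th arithmetic jet space of the modular curve.
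Hecke operators prime to $p$ act on them, and there are eigenforms with no
classical counterpart.

\begin{theorem}[see \cite{B3}]
\label{thm:buium}
Let $f$ be a newform of weight $2$ on $\Gamma_0(N)$ with rational coefficients.
For suitable $p$ there is a non-zero $\delta$-modular eigenform $f^\sharp$ of
weight $0$ and order $2$ whose eigenvalues are, up to normalization, those of $f$.
\end{theorem}

These forms were applied to Heegner points in \cite{BP}. Buium and Saha \cite{BS}
described a class of eigenforms modulo $p$ in order one. They asked for a
description in characteristic zero and in higher order, and for analogues of
$f^\sharp$ in other weights. In higher genus, $\delta$-modular forms were
introduced by Barcau and Buium \cite{BB}. That paper and the work of Buium and
Vasiu \cite{BV} study Hecke covariant forms, which are eigenforms of a very
special kind. As far as we know, neither the other eigenforms nor their
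eigenvalues have been determined. In this article we determine them in every genus
$g\ge 2$, for all orders and all weights.

Let $Y=Y_g$ be the moduli scheme over $\Z_p$ of principally polarized abelian
schemes of dimension $g$ with full level $N$ structure. Let $H$ be the first de
Rham cohomology of the universal family and $E\subset H$ the Hodge bundle. A
\emph{weight} is a sequence of integers $\kappa=(k_1\ge\dots\ge k_g)$. We write
$\omega^\kappa$ for the corresponding Schur functor applied to $E$, or to the
tautological bundle on the Lagrangian Grassmannian $\Fl$. The representation
$$V_\kappa:=\rH^0(\Fl,\omega^\kappa)$$
of $G:=\mathrm{GSp}_{2g}$ is zero exactly when $k_1>0$, in which case we call
$\kappa$ \emph{positive}. It defines a flat bundle $V_\kappa$ on $Y$, with an
evaluation map $V_\kappa\to\omega^\kappa$.

Let $\cY$ and $Z$ be the rigid generic fibres over $C$ of the $p$-adic completion
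of $Y$ and of its jet space $J^r(Y)$. There are maps
$\pi_0,\dots,\pi_r\colon Z\to\cY$, and $\pi_i$ lifts the $i$-th power of
Frobenius. For $\uk=(\kappa_0,\dots,\kappa_r)$ we set
$$M^r(\uk):=\rH^0\bigl(Z,\ \pi_0^*\omega^{\kappa_0}\otimes\dots\otimes
\pi_r^*\omega^{\kappa_r}\bigr).$$
If $\kappa_i=(a_i,\dots,a_i)$, these are the Siegel $\delta$-modular forms of
order $r$ and weight $\sum a_i\phi^i$, with scalars extended to $C$. This Banach
space, in general of infinite dimension, is a module over the spherical Hecke
algebra $\TT$ of $G$ away from $Np$. It is also a module over the centre $\fZ$ of
the enveloping algebra of $\fg:=\mathfrak{sp}_{2g}$ (see \S\ref{sec:periods}).

Frobenius identifies the pull-backs of a flat bundle $V_\kappa$ by the various
$\pi_j$. Hence pull-back by $\pi_i$ followed by evaluation gives a
Hecke-equivariant map
$$\rH^0\Bigl(Y_C,\ \omega^{\kappa_i}\otimes\bigotimes_{j\ne i}V_{\kappa_j}\Bigr)
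\longrightarrow M^r(\uk),\qquad f\longmapsto f^{[i]} .$$
Its source is a finite dimensional space of classical nearly holomorphic forms of
level $N$. Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $g\ge2$. For $F\in M^r(\uk)$ the following are equivalent.

a) The Hecke translates of $F$ span a finite dimensional space.

b) The space $\fZ F$ is finite dimensional.

c) $F=f_0^{[0]}+\dots+f_r^{[r]}$ for some classical forms $f_0,\dots,f_r$ as above.
\end{theorem}

\begin{corollary}
\label{cor:main}
Let $g\ge 2$.

a) The Hecke eigenforms in $M^r(\uk)$ span a finite dimensional space. Up to a
twist by an integral power of the similitude character, each of them has the
eigenvalues of a classical vector valued Siegel modular form of level $N$.

b) If two of the $\kappa_i$ are positive, $M^r(\uk)$ contains no eigenform.

c) If $\kappa$ is positive, the eigenforms in $M^r(\kappa,0,\dots,0)$ are the
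classical eigenforms of weight $\kappa$.

d) The eigenforms of weight $0$ and any order are locally constant.
\end{corollary}

In particular Theorem \ref{thm:buium} has no analogue in higher genus. We make no
assumption on slopes or residual representations. It is essential that the forms
are regular along the non-ordinary locus: over the ordinary locus alone one finds
all $p$-adic modular forms, already for $r=0$.

\medskip
The proof has two parts. In \S\ref{sec:sen} we show that a Hecke eigenform
satisfies a differential equation $QF=0$ with $Q\in\fZ$. We restrict $F$ to small
balls above the superspecial points, approximate it there by classical forms, and
interpolate one Hodge--Tate weight of the \'etale cohomology of $Y$. The
ingredients have precedents. Restriction to supersingular points goes back to
Serre \cite{Se}, and was developed by Ghitza \cite{Gh} and Howe \cite{Ho}. Sen's
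theory in families \cite{Sen} is used in \cite{AIS} to propagate the Hodge--Tate
weights of Faltings' decomposition from classical weights. Infinitesimal
characters of Hecke eigenspaces are obtained from Sen weights by density arguments
in \cite{DPS}; see also \cite{Pa}. Our version needs no Galois representations
attached to Siegel eigenforms, only the congruence relation. The price is that it
gives one equation rather than an infinitesimal character.

In \S\ref{sec:elliptic} and \S\ref{sec:main} we show that this one equation
suffices. The space $Z$ has local coordinates $z_0,\dots,z_r\in\Fl$, and we must
separate these variables. We restrict the jets of $F$ to the jet space of a
modular curve, where the equation can be solved in exponential polynomials with
poles along $z_i=z_j$. These poles cannot cancel one another, because a
non-constant form of level prime to $p$ is never a series in $q^p$. This separates
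the variables in one direction, and monodromy then separates them in all
directions.

\medskip
\noindent{\bf Notations.} We put $d:=g(g+1)/2$ and $|\kappa|:=\sum k_a$. A
$G$-equivariant bundle on $\Fl$ and the associated automorphic bundle on $Y$ are
denoted by the same letter. We identify $\fZ$ with the polynomials in
$\lambda_1,\dots,\lambda_g$ that are invariant under permutations and sign changes,
so that $\fZ$ acts on local sections of $\omega^\kappa$ over $\Fl$ by evaluation at
$\lambda_a=k_a-a$.

\section{Arithmetic jet spaces}

In this section $g\ge1$ is arbitrary unless we say otherwise.

\subsection{The geometric set-up}

We refer to \cite{B2} for jet spaces. The formal scheme $J^r(\mathbb A^d)$ is the
completed affine space with coordinates $x,\delta x,\dots,\delta^rx$, and
$\pi_i^*x=\phi^i(x)$, where $\phi(u)=u^p+p\,\delta u$. The functor $J^r$ commutes
with \'etale base change, and $\pi_i\equiv\mathrm{Frob}^i\circ\pi_0$ modulo $p$.

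The Jacobian matrix of $(x,\phi x,\dots,\phi^rx)$ is triangular with powers of $p$
on the diagonal, so $(\pi_0,\dots,\pi_r)\colon Z\to\cY^{r+1}$ is \'etale. The map
$\pi_0$ is a bundle of polydiscs. Hence the connected components of $Z$, like those
of $\cY$, are indexed by the Weil pairing of the level structure.

\begin{lemma}
\label{lem:descent}
Let $\cW$ be a vector bundle on $\cY$. A section of $\pi_i^*\cW$ whose derivatives
along the fibres of $\pi_i$ vanish is the pull-back of a unique section of $\cW$.
\end{lemma}

\begin{proof}
By faithfully flat descent it suffices to show that the smooth map $\pi_i$ has
non-empty connected geometric fibres. If $U\to\mathbb A^d$ is \'etale, the map
$J^r(U)\to U\times_{\mathbb A^d,\pi_i}J^r(\mathbb A^d)$ is an isomorphism, since
modulo $p$ it is a base change of the relative Frobenius of an \'etale map. This
reduces us to $\mathbb A^1$.

There $\pi_i$ is a composite of $\pi_0$ and of maps
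$(x_0,\dots,x_s)\mapsto(x_j^p+px_{j+1})_{0\le j<s}$. For $0\le e\le p/(p-1)$, the
inverse image under $x\mapsto x^p$ of a disc of radius $|p|^e$ in the unit disc is
a disc of radius $|p|^{e/p}$. Solving successively for $x_{s-1},\dots,x_0$, we find
that each fibre is a disc of radius $|p|^{1/p+\dots+1/p^s}$ in the variable $x_0$.
\end{proof}

\subsection{Periods and differential operators}
\label{sec:periods}

Put $\cH:=\pi_0^*H$, with its Gauss--Manin connection. The relative Frobenius
isogenies over $J^r(Y)\otimes\F_p$ induce horizontal symplectic similitudes
$\pi_i^*H\cong\cH$. So $\cH$ contains $r+1$ Lagrangian subbundles $\pi_i^*E$. In a
local horizontal frame they define a \emph{period map} $(z_0,\dots,z_r)$ to
$\Fl^{r+1}$. It is \'etale by the Kodaira--Spencer isomorphism, and it is well
defined up to the diagonal action of $G(C)$.

Consequently $G$-equivariant bundles and differential operators on $\Fl^{r+1}$
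define bundles and operators on $Z$. Using symplectic frames, so do
$\Sp_{2g}$-equivariant ones. For instance $\cW_0\boxtimes\dots\boxtimes\cW_r$ gives
$\bigotimes\pi_i^*\cW_i$, and $\fZ$ acts on its sections through the diagonal
action of $\fg$. Once a frame is chosen, we write $X_i$ for the action of $X\in\fg$
on the variable $z_i$ alone.

If $\kappa$ is not positive, $\omega^\kappa$ is the first term of the dual BGG
complex of $V_\kappa$ \cite[VI.5]{FC}. This is a complex of equivariant
differential operators. It is quasi-isomorphic to the de Rham complex of
$V_\kappa$, on $\Fl$ and on $Y$, and remains so after tensoring with a flat bundle.
Let $B$ be its first differential. If $\kappa$ is positive, let $B$ be the identity
of $\omega^\kappa$. In both cases the kernel of $B$ on germs of sections over $\Fl$
is $V_\kappa$. We write $B_i$ for $B$ acting on $z_i$. These operators commute with
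each other and with $\fZ$.

The canonical lift of Frobenius gives a section of $\pi_0$ over the ordinary locus
of $\cY$, which we call the \emph{canonical section}. Along it $z_0=\dots=z_r$.

\subsection{Hecke correspondences}
\label{sec:hecke}

We take $\TT$ with coefficients in $\Z_{(p)}$. It acts by summing pull-backs along
quasi-isogenies. A prime-to-$p$ Hecke correspondence on $Y$ is finite \'etale over
$Y$ on both sides, so it induces a finite \'etale correspondence on $Z$.
Quasi-isogenies commute with Frobenius, so they respect $\cH$ and its Lagrangians.
Thus $\TT$ acts on $M^r(\uk)$, and commutes with $G$-equivariant operators and with
the maps $f\mapsto f^{[i]}$.

Fix a superspecial point $A_0\in Y(\overline\F_p)$, with residue polydisc
$\cD\subset\cY$. Over $\cD$ the connection on $H$ is trivial, and its horizontal
sections are given by the Dieudonn\'e module of $A_0$. Let $\cX$ be the set of pairs
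$(A,\alpha)$, where $A\in Y(\overline\F_p)$ and $\alpha\colon A_0\to A$ is a
prime-to-$p$ quasi-isogeny respecting the polarizations up to a scalar. No
condition is put on level structures. Let $J$ be the group of such quasi-isogenies
from $A_0$ to itself. It acts on $\cX$ with finitely many orbits.

Each $x=(A,\alpha)$ defines an isomorphism $j_x$ of $\cD$ onto the residue polydisc
of $A$. It is a branch of a prime-to-$p$ correspondence, so it lifts to $H$ and to
$\pi_0^{-1}(\cD)$. In the same way $J$ acts on these objects. We have
$j_{x\gamma}=j_x\circ\gamma$, and the period maps are $J$-equivariant. By weak
approximation $J$ is dense in a compact open subgroup of an inner form of
$G(\Q_p)$, so its image in $G(C)$ is Zariski dense. The images of the $j_x$ meet
every connected component of $\cY$.

\begin{lemma}
\label{lem:monodromy}
On each connected component of $Z$ the connection $\Sym^n\cH$ is irreducible, for
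every $n\ge0$.
\end{lemma}

\begin{proof}
The Lie algebra of the Tannakian monodromy group of $\cH$ is a horizontal subbundle
of $\mathfrak{sp}(\cH)$. Its formation commutes with finite \'etale pull-back, so it
is preserved by Hecke correspondences. Choose $A_0$ on the given component. Over
the connected space $\pi_0^{-1}(\cD)$ we get a subalgebra of $\fg$ normalized by
$J$. It is therefore $0$ or $\fg$.

In the first case the monodromy would be finite. The coordinates of local
horizontal sections, in a basis of $\cH$ over an affinoid, would then be integral
over that affinoid, hence bounded. But on an ordinary residue polydisc they involve
the logarithms of the Serre--Tate parameters \cite{K2}, which are unbounded. So the
monodromy group is $\Sp_{2g}$.
\end{proof}

\subsection{The cusps}
\label{sec:cusps}

\begin{lemma}
\label{lem:koecher}
Let $g\ge2$, let $\cW$ be an automorphic bundle, and let $\overline Y$ be a smooth
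toroidal compactification of $Y$.

a) A section of $\cW$ over the ordinary locus of $\cY$ extends to a section of the
canonical extension of $\cW$ over the ordinary locus of $\overline Y$.

b) $\rH^0(\cY,\cW)=\rH^0(Y_C,\cW)$, and this space is finite dimensional.
\end{lemma}

\begin{proof}
Sections over $C$ are obtained from sections over $\Z_p$ by completed tensor
product, so we may work modulo $p^n$. On the ordinary locus the unit root splitting
reduces the structure group to the Levi subgroup. Then a) is Koecher's principle
\cite[Thm.~2.3]{La}, which holds over any base ring and above any open subset of
the minimal compactification. The non-ordinary part of the boundary has codimension
at least two. So by a) a section over $Y$ modulo $p^n$ extends to $\overline Y$,
and b) follows by formal GAGA.
\end{proof}

Now let $g=1$. At a cusp, $H$ has the basis $\omega_{\rm can},\eta$ of the Tate
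curve, with $\nabla\omega_{\rm can}=\eta\,dq/q$ and $\nabla\eta=0$. The canonical
Frobenius acts on this basis by $p$ and $1$ \cite[App.~1, 2]{K1}. Define formal
coordinates $t_1,\dots,t_r$ transverse to the canonical section by
$$\pi_i^*q=q^{p^i}\exp(p^it_i),\qquad t_0:=0 .$$
By horizontality $\pi_i^*\eta=\eta$ and
$\pi_i^*\omega_{\rm can}=p^i(\omega_{\rm can}+t_i\eta)$ in $\cH$. Thus in the
horizontal frame $(\omega_{\rm can}-\eta\log q,\ \eta)$ the periods are
$z_i=\log q+t_i$.

We trivialize every $\SL_2$-equivariant bundle over $\mathbb A^1\subset\PP^1$ by
translations. A section $\Phi$ of $\cW_0\boxtimes\dots\boxtimes\cW_r$ on $Z$ then
has a \emph{Fourier expansion}
$$\Phi=\sum_{m\in\frac1N\Z}\Phi_m(t)\,q^m,\qquad q^m=e^{mz_0},$$
where the components of $\Phi_m$ lie in $C[[t]]=C[[t_1,\dots,t_r]]$. This expansion
determines $\Phi$ on the component of $Z$ attached to the cusp. Indeed, that
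component has irreducible reduction, so the usual expansion principle applies
\cite{B1,B2}. We call $\Phi$ \emph{regular} if $\Phi_m=0$ for $m<0$ at every cusp.

\subsection{Separation of variables}

We return to arbitrary $g$. Let $\cW_0,\dots,\cW_r$ be $\Sp_{2g}$-equivariant
bundles on $\Fl$ and put $V_i:=\rH^0(\Fl,\cW_i)$. Given a point of $Z$ and a
horizontal frame there, let $\cM_i\supset V_i$ be the space of formal sections of
$\cW_i$ at the $i$-th period of the point.

\begin{definition}
A section $F$ of $\cW_0\boxtimes\dots\boxtimes\cW_r$ is \emph{separated} if, at
every point and for all $i\ne j$, each Taylor coefficient of $F$ with respect to the
variables other than $z_i,z_j$ lies in $V_i\otimes\cM_j+\cM_i\otimes V_j$.
\end{definition}

A separated element of $M^r(\uk)$ satisfies $B_iB_jF=0$ for $i\ne j$. For
$v\in C^{2g}$ we regard $v^2\in\Sym^2C^{2g}$ as a nilpotent element of $\fg$.

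\begin{proposition}
\label{prop:sep}
Let $F$ be a section over a connected component of $Z$. Suppose that there are
$X=v^2\ne0$ and $M\ge1$ such that $X_i^MX_j^MF=0$ for all $i\neq j$, either in the
formal neighbourhood of one point or, if $g=1$, in the Fourier expansion at one
cusp. Then $F$ is separated.
\end{proposition}

\begin{proof}
Fix $i\ne j$. The rule $v^{4M}\mapsto(v^2)_i^M(v^2)_j^M$ defines an equivariant
linear map from $\Sym^{4M}C^{2g}$ to differential operators. So a local horizontal
section $\xi$ of $\Sym^{4M}\cH$ gives a local section $\xi F$. Sending $\xi$ to the
$n$-jet of $\xi F$ extends to an $\cO_Z$-linear map on $\Sym^{4M}\cH$. Let $K_n$ be
its kernel.

The $K_n$ are saturated and decreasing, so they stabilize. Differentiating a linear
relation among $(n+1)$-jets gives one among $n$-jets, so the limit is stable under
$\nabla$. It is non-zero, since by hypothesis all maximal minors of these maps have
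zero expansion. By Lemma \ref{lem:monodromy} it is all of $\Sym^{4M}\cH$. Hence
$(v^2)_i^M(v^2)_j^MF=0$ at every point and for every $v$.

Now fix a point, and let $F'\in\cM_i\widehat\otimes\cM_j$ be a Taylor coefficient
of $F$ in the other variables. Let $L$ be a Lagrangian transverse to the $i$-th and
$j$-th periods, and $U_L\subset\Fl$ the affine space of Lagrangians transverse to
$L$. Translation by $\Sym^2L$ trivializes our bundles on $U_L$. For $v\in L$, the
operators $(v^2)_i$ and $(v^2)_j$ are quadratic forms $a(v)$ and $b(v)$, whose
coefficients are the partial derivatives in $z_i$ and in $z_j$. The product
$a^Mb^M$ of powers of two quadratic forms vanishes only if $a=0$ or $b=0$. By the
Nullstellensatz there is thus an $e$ such that $F'$ is killed by every product of
$e$ derivatives in $z_i$ and $e$ derivatives in $z_j$. In other words, every monomial
of $F'$ has degree less than $e$ in $z_i$ or in $z_j$. So $F'$ lies in the algebraic
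tensor product, and
\begin{equation}
\label{eq:chart}
F'\in\rH^0(U_L,\cW_i)\otimes\cM_j+\cM_i\otimes\rH^0(U_L,\cW_j).
\end{equation}

The image of $F'$ in $(\cM_i/V_i)\otimes(\cM_j/V_j)$ lies in $S_i\otimes S_j$ for
some finite dimensional subspaces $S_i,S_j$. The complements of the $U_L$ are
distinct irreducible divisors, so the subspaces $\rH^0(U_L,\cW_i)/V_i$ of
$\cM_i/V_i$ are linearly independent. All but finitely many of them therefore meet
$S_i$ trivially, and likewise for $j$. For such an $L$, \eqref{eq:chart} shows that
the image of $F'$ is zero.
\end{proof}

\section{The Casimir equation in genus one}
\label{sec:elliptic}

In this section $g=1$ and $r\ge1$. We put $\partial_i:=\partial/\partial z_i$ and
$$\Delta:=\prod_{0\le i<j\le r}(t_j-t_i),\qquad\cR:=C[t_1,\dots,t_r][1/\Delta].$$
As $\Delta$ is homogeneous, an element of $\cR$ which is a power series is a
polynomial. The functions $e^{t_0},\dots,e^{t_r}$ are linearly independent over
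$\cR$.

\subsection{Formal solutions}

On sections of weight $(a_0,\dots,a_r)$ the algebra $\mathfrak{sl}_2$ acts by the
operators
$$D=\sum\partial_i,\qquad D'=\sum(2z_i\partial_i+a_i),\qquad
D''=\sum(z_i^2\partial_i+a_iz_i).$$
The Casimir operator is $\Omega=(D'-1)^2-4D''D$. Two kinds of equivariant maps will
be used. Multiplication by $z_j-z_i$ lowers $a_i$ and $a_j$ by one. If $a_i\le0$,
the operator $B_i=\partial_i^{1-a_i}$ replaces $a_i$ by $2-a_i$.

Since $\Omega$ commutes with translations, we can compute it at $z_0=0$. With
$k:=\sum a_i$ we find $\Omega(e^{mz_0}\varphi(t))=e^{mz_0}\,\Omega_m\varphi(t)$,
where
$$\Omega_m=\Bigl(k-1+2\sum_{i\ge1}t_i\frac{\partial}{\partial t_i}\Bigr)^2-4m\sR,
\qquad\sR:=\sum_{i\ge1}\Bigl(t_i^2\frac{\partial}{\partial t_i}+a_it_i\Bigr).$$
The operator $\sR$ raises degrees by one. So if $\varphi\neq0$ is killed by a
polynomial $P(\Omega_m)$ and its lowest term has degree $n$, then
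\begin{equation}
\label{eq:indicial}
P\bigl((k+2n-1)^2\bigr)=0 .
\end{equation}

\begin{lemma}
\label{lem:formal}
Let $P\ne0$ be a polynomial. There are $M$ and $M'$ with the following property. If
$m\in\Q$ and $\varphi\in C[[t]]$ satisfies $P(\Omega_m)\varphi=0$, then
$\Delta^M\varphi=\sum_{i=0}^re^{mt_i}\rho_i$ for some polynomials $\rho_i$ of degree
at most $M'$.
\end{lemma}

\begin{proof}
Let $n_0$ bound the integers $n$ satisfying \eqref{eq:indicial}. A solution is
determined by its terms of degree at most $n_0$, so the solutions form a finite
dimensional space. For $m=0$ they are polynomials. For $m\ne0$ they are obtained
from those for $m=1$ by the substitution $t\mapsto mt$. It is thus enough to show,
for $m=1$, that every solution lies in $\sum e^{t_i}\cR$.

Suppose first that $r=1$. Multiply by $t_1^M$ and apply $B_0B_1$. The result is a
solution of total weight $4+2M-k$, so it is zero for large $M$ by
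\eqref{eq:indicial}. Here $\partial_1$ acts as $d/dt_1$ and $\partial_0$ as
$1-d/dt_1$. Hence $t_1^M\varphi\in C[t_1]+e^{t_1}C[t_1]$.

For general $r$, consider the graded $C[\sR]$-submodule of $C[t]$ generated by the
polynomials of degree at most $n_0$. The argument for \eqref{eq:indicial}, applied
to the quotient, shows that $\varphi$ lies in its completion. This submodule is a
finite direct sum of cyclic graded modules, each stable under $\Omega_1$. The torsion
summands consist of polynomials. So we may assume that
$$\varphi=\sum_{s\ge0}\gamma_s\,\sR^sf/s!\,,$$
where $f$ is homogeneous of some degree $n$ and generates a free $C[\sR]$-module.
The map $\sR^sf/s!\mapsto u^s$ carries $\Omega_1$ to the operator $\Omega_1$ for
$r=1$ and weight $(k+2n-1,1)$. By the first case,
$$\psi(u):=\sum\gamma_su^s\in C[u^{\pm1}]+e^uC[u^{\pm1}].$$
On the other hand
$$\sum_{s\ge0}x^s\,\frac{\sR^sf}{s!}=\prod_{i\ge1}(1-xt_i)^{-a_i}\cdot
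f\Bigl(\frac{t_1}{1-xt_1},\dots,\frac{t_r}{1-xt_r}\Bigr).$$
Expanding in partial fractions in $x$, we get polynomials $Q_i$ with coefficients in
$\cR$ such that $\sR^sf/s!=\sum_{i\ge1}Q_i(s)t_i^s$ for large $s$. So $\varphi$
differs by an element of $\cR$ from
$\sum_{i\geq 1}\bigl(Q_i(u\frac{d}{du})\psi\bigr)(t_i)$, which lies in
$\sum e^{t_i}\cR$.
\end{proof}

\subsection{Global solutions}

By a \emph{quasimodular form} we mean a finite sum of quasimodular forms on
$\Gamma(N)$, of any weights, with coefficients in $C$. These are stable under
$q\,d/dq$. The coefficients $c(m)$ of such a form are taken to be zero for
$m\notin\frac1N\Z$.

\begin{lemma}
\label{lem:qp}
A quasimodular form $\sum c(m)q^m$ with $c(m)=0$ for all $m$ prime to $p$ is
constant.
\end{lemma}

\begin{proof}
The statement is linear and defined over $\overline\Q$, so we may work over the
complex numbers. The form is invariant under $z\mapsto z+N/p$. Its translate is
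quasimodular for a smaller congruence subgroup. Hence the invariance holds for each
component of fixed weight, and for the nearly holomorphic completion of that
component.

The group generated by $\Gamma(N)$ and this translation is unbounded in
$\SL_2(\Q_p)$, because $\SL_2(\Z_p)$ is maximal compact. So it contains the lattice
$\Gamma(N)$ with infinite index and is not discrete in $\SL_2(\mathbb R)$. Being
Zariski dense, it is dense. The function on $\SL_2(\mathbb R)$ attached to each
component is therefore constant.
\end{proof}

\begin{proposition}
\label{prop:elliptic}
Let $\cW_0,\dots,\cW_r$ be $\SL_2$-equivariant bundles on $\PP^1$. Let $\Phi$ be a
regular section of $\cW_0\boxtimes\dots\boxtimes\cW_r$ over a connected component of
$Z$. If $\Phi$ is killed by a non-zero polynomial in $\Omega$, then $\Phi$ is
separated.
\end{proposition}

\begin{proof}
Call a series $\sum_{m\ge0}\varphi_mq^m$ \emph{elementary} if $\varphi_0\in\cR$ and,
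for $m>0$,
\begin{equation}
\label{eq:elem}
\varphi_m=m^{-e}\sum_{i=0}^r\sum_\alpha c_{i\alpha}(m/p^i)\,\rho_\alpha(t)\,e^{mt_i}.
\end{equation}
Here $e$ is an integer, the $\rho_\alpha$ are finitely many elements of $\cR$, and the
$\sum_m c_{i\alpha}(m)q^m$ are quasimodular forms. Elementary series form an
$\cR$-module. We fix a cusp.

\medskip
\noindent{\em Claim 1. The components of the Fourier expansion of $\Phi$ are
elementary.}

Suppose first that the $\cW_i$ are line bundles. Replace $\Phi$ by $\Delta^M\Phi$ with
$M$ large. Then all weights $a_i$ are at most $0$. By Lemma \ref{lem:formal},
$\Phi_m=\sum_ie^{mt_i}\rho_{m,i}$ with polynomials $\rho_{m,i}$ of bounded degree.
As $q^me^{mt_i}=e^{mz_i}$, a high power of $\partial_i\partial_j$ kills the expansion
whenever $i\neq j$. By Proposition \ref{prop:sep}, $B_iB_j\Phi=0$.

Thus $B_i\Phi$ is a section of
$\pi_i^*(\omega^{2-a_i}\otimes\bigotimes_{j\ne i}V_{a_j})$ which locally depends only
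on $z_i$. By Lemma \ref{lem:descent} it comes from $\cY$. It has no poles at the
cusps, so it is algebraic. Its components in the basis formed from
$\omega_{\rm can}$ and $\eta$ are therefore quasimodular forms, evaluated at
$\pi_i^*q=e^{p^iz_i}$. Comparing coefficients of $e^{mz_i}$ for $m>0$, we obtain
$$(m+\partial_i)^{1-a_i}\rho_{m,i}=\sum_\alpha c_{i\alpha}(m/p^i)\,f_\alpha(t)$$
with finitely many polynomials $f_\alpha$. The operator $\partial_i$ is nilpotent on
polynomials of bounded degree, so there the inverse of $m+\partial_i$ is a polynomial
in $1/m$. This gives \eqref{eq:elem}.

In general, the pull-back of $\cW_i$ to the complement of the diagonal in
$\PP^1\times\PP^1$ is an equivariant sum of powers of $\omega$, because $\SL_2$ acts
transitively on that complement with a torus as stabilizer. So where $\Delta\ne0$,
the bundle $\cW_0\boxtimes\dots\boxtimes\cW_r$ is equivariantly isomorphic to a sum of
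bundles $\omega^{a_0}\boxtimes\dots\boxtimes\omega^{a_r}$. This isomorphism and its
inverse commute with translations, so their matrices have entries in $\cR$. After
multiplication by a power of $\Delta$, the components of $\Phi$ in this sum are forms
of the kind just treated. Claim 1 follows.

\medskip
\noindent{\em Claim 2. If an elementary series has all its coefficients in $C[[t]]$,
the $\rho_\alpha$ can be taken to be polynomials.}

Choose the $\rho_\alpha$ so that those which are not polynomials are linearly
independent modulo polynomials. We show by induction on $i$ that, for these
$\alpha$, we have $c_{i\alpha}(m)=0$ for all $m>0$.

Take $m>0$ of $p$-adic valuation $i$. In \eqref{eq:elem} the terms of index greater
than $i$ vanish, and those of smaller index are power series by induction. Hence
$\sum_\alpha c_{i\alpha}(m/p^i)\rho_\alpha$ is a power series, so it is a polynomial.
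Therefore $c_{i\alpha}$ vanishes at all exponents prime to $p$ whenever $\rho_\alpha$
is not a polynomial. Lemma \ref{lem:qp} completes the induction.

\medskip
The components of $\Phi_0$ lie in $\cR\cap C[[t]]$, so they too are polynomials. By
the two claims a high power of $\partial_i\partial_j$ kills the expansion of $\Phi$
for all $i\ne j$. We conclude by Proposition \ref{prop:sep}.
\end{proof}

\section{Hecke operators and Sen theory}
\label{sec:sen}

From now on $g\ge2$. We call $Q\in\fZ$ \emph{admissible} if, for all values of
$\lambda_2,\dots,\lambda_g$, it is a non-zero polynomial in $\lambda_1$. The goal of
this section is the following.

\begin{theorem}
\label{thm:equation}
If the Hecke translates of $F\in M^r(\uk)$ span a finite dimensional space, then
$QF=0$ for some admissible $Q\in\fZ$.
\end{theorem}

\subsection{A Banach space of functions at the superspecial points}

Let $\cP\to Y$ be the space of similitude frames of $H$ adapted to $E$. It is a torsor
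under the Siegel parabolic subgroup, whose nilradical we denote by $\fn$. Comparing a
frame with a horizontal frame gives local \'etale period maps $\cP\to G$. The left
invariant vector fields then make $\mathrm{Lie}\,G$ act on the ring
$\cN:=\cO(\cP_C)$ of nearly holomorphic forms, commuting with $\TT$.

The elements killed by $\fn$ are the sums of components of sections of the bundles
$\omega^\kappa\otimes\nu^m$. Here $\nu$ is the trivial line bundle, placed in Hodge
degree one, on which a quasi-isogeny acts by its multiplier. On forms of weight
$(\kappa,m)$ the algebra $\fZ$ acts through $\lambda_a=k_a-a$. A suitable generator
$c$ of the centre of $\mathrm{Lie}\,G$ acts on them by $|\kappa|+2m$.

Choose $\xi\in\cP(W)$ above $\cD$ and use it as horizontal frame. Then $\xi$ has
period $1$ and $J\subset G(W)$. For an integer $n$ put
$$\GG:=\{\gamma\in G:\gamma\equiv1\bmod p^{n-1/2}\},\qquad
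\Gamma:=J\cap\GG(C)=\{\gamma\in J:\gamma\equiv1\bmod p^n\}.$$
The affinoid group $\GG$ is a ball, and $\Gamma$ has finite index in $J$. Let $\BB$ be
the ball of points of $\cP$ congruent to $\xi$ modulo $p^{n-1/2}$.

We take $n$ large. The Kodaira--Spencer map is an isomorphism over $W$, so the period
map identifies $\BB$ with $\GG$. By continuity of the action of $J$, we have
$\gamma\BB=\BB$ for $\gamma\in\Gamma$. Comparing periods, $\gamma\BB$ is disjoint from
$\BB$ for $\gamma\notin\Gamma$. Hence $\bigcup_{x\in\cX}j_x(\BB)$ is a finite disjoint
union of balls, indexed by $\cX/\Gamma$, and it is stable under Hecke
correspondences.

Let $\cA$ be the Banach space of analytic functions on this union. The algebras $\TT$
and $\fZ[c]$ act on it by commuting bounded operators, and $\cN\to\cA$ is injective
and equivariant.

\begin{lemma}
\label{lem:analytic}
Every $T\in\TT$ has norm at most $1$ on $\cA$, and there is a monic
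$\mu_T\in\Z[x]$ with $\|\mu_T(T)\|\le|p|$.
\end{lemma}

\begin{proof}
On $\cA\cong\cO(\GG)^{\cX/\Gamma}$ the operator $T$ is a matrix with entries in
$\Z_{(p)}[\Gamma]$, where $\Gamma$ acts by left translations. These translations are
congruent to the identity modulo $p^{1/2}$. So $T$ is congruent modulo $p^{1/2}$ to a
matrix of integers. Take for $\mu_T$ the square of the characteristic polynomial of
that matrix.
\end{proof}

Call an element of $\cN$ \emph{good} if it is an eigenvector of $\TT$ and $\fZ[c]$
with the same eigenvalues as a cusp form of some weight $(\kappa,m)$ with $k_g>g+1$.

\begin{lemma}
\label{lem:dense}
The good elements span a dense subspace of $\cA$.
\end{lemma}

\begin{proof}
The bundle $\det E$ is ample on the minimal compactification. So there is a scalar
cusp form $h$ over $W$, of some weight $w>0$, whose reduction vanishes at no
superspecial point. The locus $\cP_h$ where $h$ is invertible is affine. Embed it in
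an affine space over $W$. Our union of balls is then open and closed in the
intersection of $\cP_h$ with a product of finite unions of closed discs. By Runge's
theorem, $\cN[1/h]$ is dense in $\cA$.

For a suitable $e$ prime to $p$, the powers $h^{ep^a}$ tend to $1$ in $\cA$ as
$a\to\infty$. It is therefore enough to show that, for $f\in\cN[1/h]$ and all large
$k$, the product $h^kf$ is a sum of good elements.

We may assume that $f$ is isotypic under the Levi subgroup. It is killed by some power
$\fn^s$. For large $k$ let $\cN_k$ be the space of cuspidal elements of $\cN$ which are
killed by $\fn^s$ and have the same Levi type as $h^kf$. This space contains $h^kf$
and is stable under $\TT$ and $\fZ[c]$. Filter it by the kernels of the $\fn^{j+1}$.
Applying $\Sym^j\fn$ embeds the $j$-th graded piece equivariantly in a sum of spaces of
cusp forms. Their weights are $\kappa=\kappa^0+(kw,\dots,kw)$, where $\kappa^0$ lies in
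a finite set independent of $k$, and $|\kappa^0|$ determines $j$.

The element $\sum\lambda_a^2$ of $\fZ$ acts on such a form by
$$g(kw)^2+2kw\,(|\kappa^0|-d)+\sum_a(k^0_a-a)^2 .$$
For large $k$ these eigenvalues distinguish the values of $j$, so the filtration splits
equivariantly. As $\TT$ acts semisimply on cusp forms, $\cN_k$ is spanned by good
elements.
\end{proof}

\subsection{Interpolation of a Hodge--Tate weight}

Let $V$ be an algebraic representation of $G$. The group
$\rH^d_{\text{\'et}}(Y_{\overline\Q},V)$, with $p$-adic coefficients, carries
commuting actions of $\TT$ and of $\mathrm{Gal}(\overline\Q/\Q)$. We use the following
results of Faltings and Chai.

\medskip
(i) \cite[VII.4]{FC}. For $\ell\nmid Np$ this group is unramified at $\ell$. There is a
monic polynomial $H_\ell\in\TT[x]$ of degree $2^g$, independent of $V$, which
annihilates the geometric Frobenius at $\ell$.

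(ii) \cite[VI.5, VI.6]{FC}, see also \cite{DLLZ}. Let $\theta$ be the system of
eigenvalues of a cusp form of weight $(\kappa,m)$ with $k_g>g+1$. Then for some $V$
the generalized $\theta$-eigenspace of
$\rH^d_{\text{\'et}}(Y_{\overline\Q},V)\otimes\overline\Q_p$ has $|\kappa|+m$ among
its Hodge--Tate weights. Here the cyclotomic character has weight $-1$.

\medskip
For a finite subset $S\subset\TT$, let $\cU_S$ be the affinoid over $\Q_p$ with
coordinates $x_T$, $T\in S$, defined by $|\mu_T(x_T)|\le|p|$. By Lemma
\ref{lem:analytic} the ring $\cO(\cU_S)$ acts continuously on $\cA$, with $x_T$ acting
as $T$. An eigenvector in $\cA$ with eigenvalues $\theta$ defines a point of $\cU_S$,
also denoted $\theta$.

\begin{proposition}
\label{prop:sen}
There are a finite subset $S\subset\TT$ and a monic polynomial $P\in\cO(\cU_S)[x]$ with
the following property. For every good element, with eigenvalues $\theta$ and weight
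$(\kappa,m)$, the integer $|\kappa|+m$ is a root of the specialization $P_\theta$.
\end{proposition}

\begin{proof}
Let $Y'$ be the Siegel variety of level $Np$. Let $K$ be a number field whose absolute
Galois group $G_K$ acts trivially on $\rH^d_{\text{\'et}}(Y'_{\overline\Q},\F_p)$, and
fix a place of $K$ above $p$. Each $V$ has a lattice $V^\circ$ such that $V^\circ/p$ is
constant on $Y'$, and
$$\rH^d_{\text{\'et}}(Y'_{\overline\Q},V^\circ)/p\ \hookrightarrow\
\rH^d_{\text{\'et}}(Y'_{\overline\Q},\F_p)\otimes V^\circ/p .$$
So $G_K$ acts by matrices congruent to $1$ modulo $p$. Consequently its image on
$\rH^d_{\text{\'et}}(Y_{\overline\Q},V)$ has connected Zariski closure. Moreover the
action factors through the Galois group $\Pi$ of the maximal pro-$p$ extension of $K$
unramified outside $Np$, which is topologically finitely generated.

Given a good element, use (ii) to choose an irreducible subquotient $\sigma$ for the
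joint action of $\Pi$ and $\TT$, on which $\TT$ acts by $\theta$ and which has the
Hodge--Tate weight $|\kappa|+m$. By (i), the Frobenius elements at primes of degree one
have at most $2^g$ distinct eigenvalues on $\sigma$. They are dense in $\Pi$. Hence
$\sigma$ is a faithful irreducible representation of a connected reductive group with
at most $2^g$ distinct weights. This bounds the rank of the group and, by looking at
root strings, the pairings of the highest weight with the simple coroots. So
$\dim\sigma$ is bounded in terms of $g$. Since we may take unions of sets $S$ and
products of polynomials $P$, it suffices to treat those $\sigma$ of one given
dimension $e$.

The universal deformation ring of the trivial $e$-dimensional determinant of $\Pi$ is
noetherian, and it is topologically generated by coefficients of characteristic
polynomials \cite{Ch}. By density, the characteristic polynomials $c_v$ of Frobenius at
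finitely many primes $v\nmid Np$ of degree one suffice. Its rigid generic fibre
$\mathfrak X$ is thus closed in the open polydisc of tuples $(c_v)$ of monic
polynomials with reduction $(x-1)^e$.

Let $S$ be the set of coefficients of the $H_\ell$, for $\ell$ below these $v$. The
space of tuples of monic polynomials $c_v$ of degree $e$ with $c_v\mid H_\ell^{\,e}$ is
finite over $\cU_S$. The reductions of the coordinates take only finitely many values
on $\cU_S$, and hence on this space. So the locus where every $c_v$ reduces to
$(x-1)^e$ is a union of connected components. Let $\cU'$ be the reduced closed subspace
of this locus cut out by the condition $(c_v)\in\mathfrak X$. Then $\cU'$ is finite over
$\cU_S$ and carries a continuous pseudocharacter of $\Pi$. By (i), each pair
$(\theta,\sigma)$ defines a point of $\cU'$.

By \cite[Lemma 7.8.11]{BC}, after a finite surjective cover and a blow-up this
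pseudocharacter is the trace of a continuous representation on a vector bundle. Let
$\cU''\to\cU'$ be the resulting proper surjection. Sen's theory in families
\cite{Sen,BeC} gives a monic polynomial over $\cO(\cU'')$, after a finite extension of
scalars, whose roots at each point are the generalized Hodge--Tate weights at our
chosen place. By Kiehl's theorem $\cO(\cU'')$ is finite over $\cO(\cU_S)$. This
polynomial therefore divides a monic polynomial $P$ over $\cO(\cU_S)$.
\end{proof}

\begin{corollary}
\label{cor:kill}
The space $\cA$ is killed by the element
$$\prod_{\epsilon\in\{\pm1\}^g}P\Bigl(\frac{\epsilon_1\lambda_1+\dots+
\epsilon_g\lambda_g+d+c}{2}\Bigr)\ \in\ \cO(\cU_S)\otimes\fZ[c].$$
\end{corollary}

\begin{proof}
On a good element, the argument of the factor with $\epsilon=(1,\dots,1)$ is
$|\kappa|+m$. So this bounded operator kills all good elements, and we apply Lemma
\ref{lem:dense}.
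\end{proof}

\subsection{Proof of Theorem \ref{thm:equation}}

Let $y\in J^r(Y)(W)$ be the jet of the point of $Y(W)$ below $\xi$. Choose a polydisc
$\BB'\subset Z$ around $y$ which the period map identifies with a ball in $\Fl^{r+1}$.
For $\gamma\in J$, the point $\gamma y$ is the jet of the point below $\gamma\xi$, so it
is close to $y$ when $\gamma$ is close to $1$. We take $n$ so large that $\GG$ preserves
the image of $\BB'$ and $\Gamma$ preserves $\BB'$.

For $F\in M^r(\uk)$ and $x\in\cX$, let $F_x$ be the restriction of $j_x^*F$ to $\BB'$,
viewed as a section over the ball in $\Fl^{r+1}$. Then $F_{x\gamma}=\gamma^*F_x$ for
$\gamma\in\Gamma$. Let $l$ be evaluation at a point of the ball followed by a linear form
on the fibre. The formula
$$u_l(F)\bigl(j_x(\beta)\bigr):=l(\beta^*F_x),\qquad\beta\in\GG\cong\BB,$$
is compatible with replacing $(x\gamma,\beta)$ by $(x,\gamma\beta)$. So it defines
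$u_l(F)\in\cA$.

The maps $u_l$ commute with $\TT$, which acts through $x$. They commute with $\fZ$,
which acts on $\GG$ by bi-invariant operators. The element $c$ acts on their images by a
scalar $c_0$ depending only on $\uk$. They are jointly injective, since the sets
$j_x(\BB')$ meet every component of $Z$.

Suppose now that the Hecke translates of $F$ span a finite dimensional space $M$.
Finitely many $u_l$ embed $M$ in a power of $\cA$. The image is closed and Hecke stable,
and polynomials are dense in $\cO(\cU_S)$, so $\cO(\cU_S)$ acts on $M$. Put
$P_0(x):=\det(P(x)\mid M)$, a monic polynomial over $C$. By Cayley--Hamilton, $P_0$ is a
multiple of $P$ modulo the annihilator of $M$. Corollary \ref{cor:kill} now shows that
$F$ is killed by
$$Q:=\prod_{\epsilon\in\{\pm1\}^g}P_0\Bigl(\frac{\epsilon_1\lambda_1+\dots+
\epsilon_g\lambda_g+d+c_0}{2}\Bigr).$$
As a polynomial in $\lambda_1$ this has a non-zero constant as leading coefficient, so it
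is admissible. \qed

\section{The classification}
\label{sec:main}

\subsection{Restriction to a modular curve}

Write $C^{2g}=C^2\perp C^{2g-2}$ and let $E'\subset C^{2g-2}$ be a Lagrangian. The
subgroup $\SL_2=\Sp(C^2)$ preserves the curve
$$\PP^1=\{L\oplus E':L\subset C^2\text{ a line}\}\subset\Fl .$$
Let $\Omega$ be the Casimir operator of this $\SL_2$, acting diagonally. For $n\ge0$ let
$\cW_i^n$ be the restriction to $\PP^1$ of the bundle of $n$-jets of sections of
$\omega^{\kappa_i}$ on $\Fl$. Taking $n$-jets in each variable sends a local section $F$
of $\omega^{\kappa_0}\boxtimes\dots\boxtimes\omega^{\kappa_r}$ to a section $j^nF$ of
$\cW^n_0\boxtimes\dots\boxtimes\cW^n_r$. This map commutes with the action of
$\mathfrak{sl}_2$ on each variable.

\begin{lemma}
\label{lem:branch}
Let $F$ be a formal section at a point $(o,\dots,o)$ with $o\in\PP^1$. If $F$ is killed
by an admissible $Q\in\fZ$, then each $j^nF$ is killed by a non-zero polynomial in
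$\Omega$.
\end{lemma}

\begin{proof}
Let $\cM$ be the space of all formal sections at this point. Filter it by the order of
vanishing along the diagonal $\Fl\subset\Fl^{r+1}$. The $a$-th graded piece consists of
the formal sections at $o$ of
$$\omega^{\kappa_0}\otimes\dots\otimes\omega^{\kappa_r}\otimes
\Sym^a\bigl((\Sym^2E)^{\oplus r}\bigr).$$
This bundle is a sum of bundles $\omega^\kappa$. The entries of these $\kappa$ are bounded
below independently of $a$, and $|\kappa|$ determines $a$.

Take a maximal torus of $\SL_2\times\Sp_{2g-2}$ fixing $o$. Choose signs so that the
matrix coordinates $z_{ab}$ at $o$ have weights $e_a+e_b$, and the fibre of
$\omega^\kappa$ has the weights of the representation of $\mathrm{GL}_g$ of highest
weight $\kappa$. Let $\cM^{(s)}$ be the closed span of the weight vectors whose last
$g-1$ entries add up to $s$. Then $\cM=\prod_s\cM^{(s)}$, and each factor is stable under
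$\fZ$ and $\mathfrak{sl}_2$. The section $j^nF$ depends on only finitely many components
of $F$. So we may assume $F\in\cM^{(s)}$.

A summand $\omega^\kappa$ contributes to $\cM^{(s)}$ only if $k_2+\dots+k_g\le s$. This
leaves finitely many possibilities for $(k_2,\dots,k_g)$. As $Q$ is admissible, it acts by
a non-zero scalar on all but finitely many contributing summands. Hence the kernel of $Q$
on $\cM^{(s)}$ injects into $\cM^{(s)}/\mathrm{Fil}^a$ for some $a$.

Now filter the graded pieces of this quotient by the order of vanishing along $\PP^1$. We
see that it is a finite successive extension of modules of formal sections of equivariant
line bundles on $\PP^1$. On each of these $\Omega$ is a scalar.
\end{proof}

\begin{proposition}
\label{prop:siegel}
If $F\in M^r(\uk)$ is killed by an admissible element of $\fZ$, then $F$ is separated.
\end{proposition}

\begin{proof}
We may assume $r\ge1$. Fix a connected component of $Z$. Choose an ordinary point
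$A'\in Y_{g-1}(W)$, and let $y'$ be its image under the canonical section. For a suitable
level structure on $A'$, product with $y'$ maps a component $Z_1$ of the jet space in genus
one to the given component of $Z$. All the Lagrangians at $y'$ are equal to one Lagrangian
$E'$. So in terms of periods this map is the inclusion $(\PP^1)^{r+1}\subset\Fl^{r+1}$,
and $j^nF$ is a section of $\cW^n_0\boxtimes\dots\boxtimes\cW^n_r$ over all of $Z_1$.

Apply Lemma \ref{lem:branch} at a point of the canonical section of $Z_1$. By analytic
continuation, $j^nF$ is killed by a non-zero polynomial in $\Omega$.

It is also regular. Indeed, the jets of $F$ of any order along the canonical section are
sections of automorphic bundles over the ordinary locus of $\cY$. The coefficients of the
monomials in $t$ in the Fourier expansion of $j^nF$ are linear combinations of components of
their values on the product of the Tate curve with $A'$. By Lemma \ref{lem:koecher} a)
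these involve no negative powers of $q$. Proposition \ref{prop:elliptic} therefore shows
that $j^nF$ is separated.

Choose $b\ge0$ such that all entries of all $\kappa_i$ are at least $-b$. We have
$E|_{\PP^1}=\omega\oplus\cO^{g-1}$, and the cotangent bundle of $\Fl$ is $\Sym^2E$. So
$\cW_i^n$ is a successive extension of bundles $\omega^a$ with $a\ge-b$. The irreducible
constituents of $\rH^0(\PP^1,\cW_i^n)$ thus have dimension at most $b+1$, for every $n$.

Let $X=v^2$ with $0\ne v\in C^2$. Since $j^nF$ is separated, $X_i^{b+1}X_j^{b+1}j^nF=0$ for
$i\ne j$. As this holds for all $n$, we get $X_i^{b+1}X_j^{b+1}F=0$ in the formal
neighbourhood of a point of $Z$. We conclude by Proposition \ref{prop:sep}.
\end{proof}

\subsection{The main result}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Let $M^{\rm sep}$ be the space of $F\in M^r(\uk)$ with $B_iB_jF=0$ for all $i\ne j$. It is
stable under $\TT$ and $\fZ$. It contains the forms $f^{[i]}$, since $B_jf^{[i]}=0$ for
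$j\neq i$.

\medskip
\noindent{\em Claim. Every $F\in M^{\rm sep}$ is a sum of forms $f^{[i]}$.}

Put $V^{(i)}:=\bigotimes_{j\ne i}V_{\kappa_j}$, and let $\omega_i'$ be the target of $B$ on
$\omega^{\kappa_i}$. The section $B_iF$ is killed by $B_j$ for all $j\ne i$. So it is a
section of $\pi_i^*(\omega'_i\otimes V^{(i)})$ which locally depends only on $z_i$. By
Lemmas \ref{lem:descent} and \ref{lem:koecher} it is the pull-back of some
$f_i'\in\rH^0(Y_C,\omega'_i\otimes V^{(i)})$.

We check that $f_i'=Bf_i$ for some $f_i\in\rH^0(Y_C,\omega^{\kappa_i}\otimes V^{(i)})$. If
$\kappa_i$ is positive there is nothing to prove. Otherwise $f_i'$ is a cocycle of degree one
in the BGG complex of $V_{\kappa_i}$ tensored with $V^{(i)}$. The first cohomology of the
complex of global sections injects into the first hypercohomology, which is
$\rH^1_{\rm dR}(Y_C,V_{\kappa_i}\otimes V^{(i)})$. This group is zero. Indeed, for $g\ge2$ a
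subgroup of finite index in $\Sp_{2g}(\Z)$ has no first cohomology with coefficients in a
finite dimensional complex representation \cite[Ch.~IX, \S6]{Ma}.

Now $F-\sum f_i^{[i]}$ is killed by every $B_j$. It is therefore a horizontal section of
$\pi_0^*\bigotimes_jV_{\kappa_j}$. By the same two lemmas it is of the form $f^{[0]}$, and
the claim follows.

\medskip
So condition c) says that $F\in M^{\rm sep}$, and this space is finite dimensional by Lemma
\ref{lem:koecher} b). Hence c) implies a) and b).

Conversely, if a) holds then $F$ is killed by an admissible element of $\fZ$, by Theorem
\ref{thm:equation}. If b) holds then $F$ is killed by a non-zero polynomial in
$\sum\lambda_a^2$, which is admissible. In both cases $F\in M^{\rm sep}$ by Proposition
\ref{prop:siegel}. \qed

\bigskip
\noindent{\bf Proof of Corollary \ref{cor:main}.}
All eigenforms lie in $M^{\rm sep}$, which is a Hecke quotient of the finite dimensional space
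$\bigoplus_i\rH^0(Y_C,\omega^{\kappa_i}\otimes V^{(i)})$. The Hodge filtration of
$\omega^{\kappa_i}\otimes V^{(i)}$ is Hecke stable, and its graded pieces are sums of bundles
$\omega^\kappa\otimes\nu^m$. This proves a).

If two of the weights are positive then every $V^{(i)}$ is zero, which gives b). In case c),
$V^{(0)}$ is trivial and the other $V^{(i)}$ are zero. In case d), every $f_i$ is a regular
function on $Y_C$, hence locally constant. \qed

\end{document}
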